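\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\bR{\mathbb{R}}
\newcommand\bC{\mathbb{C}}
\newcommand\bD{\mathbb{D}}
\newcommand\bE{\mathbb{E}}
\newcommand\bP{\mathbb{P}}
\newcommand\cV{\mathcal{V}}
\newcommand\cW{\mathcal{W}}
\newcommand\cF{\mathcal{F}}
\newcommand\cB{\mathcal{B}}
\newcommand\fS{\mathfrak{S}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spn}{span}
\numberwithin{equation}{section}

\begin{document}

\title[Singular values of localization operators]{Sharp bounds for the singular values of time-frequency and wavelet localization operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B10, 47B35, 49R05, 81S30, 94A12}
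\keywords{Localization operator, Toeplitz operator, Ky Fan norm, Fredholm determinant, symmetrization, wavelet transform}

\begin{abstract}
Nicola and Tilli found the largest operator norm of a time-frequency or wavelet localization operator $L_F$ whose weight $F$ is constrained in $L^p$ and in $L^\infty$, together with all extremal weights.

We extend their theorem to the sum of the first $K$ singular values, for every $K$, both for the Gaussian window in dimension one and for the Cauchy wavelets. For the Gaussian window the new part is the classification of the extremals, which settles the conjecture that discs are the only optimal sets. For wavelets the inequality itself is new. In every dimension we strengthen the norm estimate to an inequality between Fredholm determinants, with its equality cases, and deduce sharp symmetrization inequalities for the Schatten exponents $0<q\le2$. In dimension $d\geq2$ we also show that balls can fail to be optimal for $K=2$, and for every large finite $q$.
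\end{abstract}
\maketitle

\section{Introduction}

A signal cannot have all of its energy in a bounded region of phase space, and it is even harder to fit several orthogonal signals into the same region. Localization operators turn these forms of the uncertainty principle into spectral problems.

Let $\varphi(x)=2^{d/4}e^{-\pi|x|^2}$. The short-time Fourier transform
\[
\cV f(x,\omega)=\int_{\bR^d}e^{-2\pi i y\cdot\omega}f(y)\varphi(x-y)\,dy
\]
maps $L^2(\bR^d)$ isometrically into $L^2(\bR^{2d})$, and Daubechies' localization operator \cite{daub} with weight $F$ is $L_F=\cV^*F\cV$. We write $L_\Omega$ when $F=\chi_\Omega$. For complex-valued $F\in L^p(\bR^{2d})$, $1\le p<\infty$, the operator $L_F$ is compact. Its singular values $s_1\ge s_2\ge\cdots$ define the Ky Fan and Schatten norms
\[
\|L_F\|_{(K)}=\sum_{k=1}^Ks_k,\qquad \|L_F\|_{\fS_q}=\Big(\sum_{k\geq1} s_k^q\Big)^{1/q}.
\]
The operator norm $\|L_F\|=\|L_F\|_{(1)}$ measures the best concentration of one signal, and $\|L_F\|_{(K)}$ that of $K$ orthonormal signals.

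Building on their Faber--Krahn inequality \cite{NTfk}, Nicola and Tilli \cite{NT} maximized $\|L_F\|$ subject to
\begin{equation}\label{constraints}
\|F\|_{L^\infty}\le A,\qquad \|F\|_{L^p}\le B.
\end{equation}
We keep their standing assumptions: $1\le p<\infty$, $0<A\le\infty$, $0<B<\infty$, and $A<\infty$ if $p=1$. The extremals are multiples of characteristic functions of balls, Gaussians, or truncated Gaussians. Using \cite{RT}, they also solved the problem for Cauchy wavelets. Riccardi \cite{Ric1,Ric2} later treated two general Lebesgue constraints, still for the operator norm.

The study of $K>1$, for $d=1$, was begun by Nicola, Riccardi and Tilli. They proved that discs maximize $\|L_\Omega\|_{(K)}$ among radial sets of given area and found the optimal radial weights in $L^p$ \cite{NRT1}. They then proved that optimal sets exist without any symmetry assumption \cite{NRT2}. Abreu \cite{Ab1} deduced from a majorization theorem of De Palma \cite{DP} that discs are optimal among all sets, and went on to treat the sphere \cite{Ab2}. Whether discs are the \emph{only} optimal sets is left open in \cite{NRT2} and \cite[Remark 1]{Ab1}. It is stated as a conjecture in \cite{Zh}, where a perturbation of the case $K=1$ is considered. For $d\ge2$, the only norms for which we know of a strict isoperimetric inequality are the operator norm and the Hilbert--Schmidt norm \cite{NR}.

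We begin with dimension one. Let $p'=p/(p-1)$ and
\begin{equation}\label{defg}
g_K(s)=e^{-s}\sum_{j=0}^{K-1}\frac{s^j}{j!},\qquad G_K(s)=\int_0^sg_K,\qquad \kappa_{p,K}=\int_0^\infty g_K^{p'}.
\end{equation}
The function $g_K$ decreases strictly from $1$ to $0$. For $z_0=(x_0,\omega_0)$, let $V_K(z_0)$ be the span of the functions $x^je^{2\pi i\omega_0x}\varphi(x-x_0)$, $0\le j<K$. Weights and sets are always identified when they agree almost everywhere.

\begin{theorem}\label{main1}
Let $d=1$ and $K\ge1$, and let $F$ satisfy \eqref{constraints}. Below, $\theta\in\bR$ and $z_0\in\bR^2$ are arbitrary.
\begin{itemize}
\item[(i)] For $p=1$ we have
\[
\|L_F\|_{(K)}\le A\,G_K(B/A).
\]
The extremals are exactly the weights $Ae^{i\theta}\chi_\cB$, where $\cB$ is the disc of center $z_0$ and area $B/A$.
\item[(ii)] For $p>1$ and $(B/A)^p\le\kappa_{p,K}$ we have
\[
\|L_F\|_{(K)}\le \kappa_{p,K}^{1/p'}B.
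\]
The extremals are exactly the weights
\[
F(z)=e^{i\theta}B\kappa_{p,K}^{-1/p}\,g_K(\pi|z-z_0|^2)^{1/(p-1)}.
\]
\item[(iii)] For $p>1$ and $(B/A)^p>\kappa_{p,K}$, let $s_0>0$ be the unique solution of
\begin{equation}\label{defs0}
s_0+g_K(s_0)^{-p'}\int_{s_0}^\infty g_K^{p'}=(B/A)^p.
\end{equation}
Then
\[
\|L_F\|_{(K)}\le A\Big(G_K(s_0)+g_K(s_0)\big((B/A)^p-s_0\big)\Big).
\]
The extremals are exactly the weights
\[
F(z)=Ae^{i\theta}\min\Big\{1,\frac{g_K(\pi|z-z_0|^2)}{g_K(s_0)}\Big\}^{1/(p-1)}.
\]
\end{itemize}
For an extremal $F$, orthonormal systems $(f_j)_{j=1}^K$, $(h_j)_{j=1}^K$ satisfy $|\sum_j\langle L_Ff_j,h_j\rangle|=\|L_F\|_{(K)}$ if and only if
\begin{equation}\label{optsys}
\spn\{f_j\}=V_K(z_0)\quad\text{and}\quad h_j=cf_j\ \text{ for all $j$, with }|c|=1.
\end{equation}
\end{theorem}

For $K=1$ we have $g_1(s)=e^{-s}$ and $\kappa_{p,1}=(p-1)/p$, and the statement is \cite[Theorem 1.1]{NT}. For $K>1$ the upper bounds can also be derived from \cite{Ab1,DP} by the slicing method of \cite{NT}; the new content is the description of all cases of equality. In particular, (i) answers the uniqueness question.

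\begin{corollary}
For every $K\ge1$ and $s>0$, discs are the only maximizers of $\|L_\Omega\|_{(K)}$ among measurable sets $\Omega\subset\bR^2$ of area $s$.
\end{corollary}

In higher dimension the literal analogue of Theorem \ref{main1} is false: large balls do not maximize $\|L_\Omega\|_{(2)}$. Nevertheless, there is an inequality for the whole spectrum. Let $F^*$ be the Schwarz symmetrization of $|F|$. We prove that, for every $d\geq 1$ and $0\le F\in L^1(\bR^{2d})$,
\begin{equation}\label{detintro}
\det(I-tL_F)\ge\det(I-tL_{F^*})\qquad\text{for all real $t$ with }t\|L_{F^*}\|<1,
\end{equation}
and that equality for a single $t\ne0$ forces $F$ to be a translate of $F^*$. The estimate $\|L_F\|\le\|L_{F^*}\|$, which underlies the multidimensional theorem of \cite{NT}, says that the left-hand side of \eqref{detintro} does not vanish in this range. Inequality \eqref{detintro} gives its sharp lower bound. Integration in $t$ yields sharp Schatten inequalities for $0<q<2$. On the other hand, for $d\ge2$ the Schatten inequality fails for all large finite $q$, although it holds for $q=\infty$. These results are stated in Section \ref{secmult}.

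The one-dimensional theory rests on a maximum principle in which Planck's constant plays the role of time (Section \ref{secmax}). In Section \ref{secproof} we pass to higher dimension by symmetrizing in one complex variable at a time. In Section \ref{secwav} we prove the full analogue of Theorem \ref{main1} for Cauchy wavelets, that is, for Toeplitz operators on all standard weighted Bergman spaces of the disc. There, to our knowledge, even the inequality is new for $K>1$. No dilations are available in that setting, and the main tool is a matrix version of Hersch's center of mass argument.

\section{The multidimensional case}\label{secmult}

Recall that $\|L_F\|_{\fS_p}\le\|F\|_{L^p}$, and that $\Tr L_F=\int F$ for $F\in L^1$ (see \cite{wong}). For a positive Hilbert--Schmidt operator $L$ with eigenvalues $\lambda_k$, the regularized determinant is
\[
{\det}_2(I-tL)=\prod_k(1-t\lambda_k)e^{t\lambda_k}.
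\]

\begin{theorem}\label{main2}
Let $d\ge1$ and $1\le p\le2$, and let $0\le F\in L^p(\bR^{2d})$. For every real $t\ne0$ such that $t\|L_{F^*}\|<1$,
\begin{equation}\label{det2}
{\det}_2(I-tL_F)\ge{\det}_2(I-tL_{F^*})>0.
\end{equation}
The two determinants are equal if and only if $F$ is a translate of $F^*$.
\end{theorem}

For $p=1$ the two operators have the same trace, so \eqref{det2} becomes \eqref{detintro}. The choice $F=\chi_\Omega$, $t=1$ is allowed. Thus balls uniquely minimize, at fixed volume, the hole probability $\det(I-L_\Omega)$ of the Ginibre-type determinantal process in $\bC^d$.

\begin{corollary}\label{schatten}
Let $d\ge1$.
\begin{itemize}
\item[(a)] If $0<q<1$ and $0\le F\in L^1$, then $\Tr L_F^q\ge\Tr L_{F^*}^q$. When the right-hand side is finite, equality holds only for translates of $F^*$.
\item[(b)] If $1<q\le2$, $1\le p\le q$ and $F\in L^p$ is complex-valued, then $\|L_F\|_{\fS_q}\le\|L_{F^*}\|_{\fS_q}$, with equality if and only if $F=e^{i\theta}F^*(\cdot-z_0)$ for some $\theta$ and $z_0$.
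\item[(c)] If $1<q\le2$ and $F$ satisfies \eqref{constraints} with $p=1$, then
\[
\|L_F\|_{\fS_q}^q\le A^q\sum_{n=0}^\infty\binom{n+d-1}{n}\big(1-g_{n+d}(\sigma)\big)^q,\qquad\sigma=(d!\,B/A)^{1/d},
\]
with equality if and only if $F=Ae^{i\theta}\chi_\cB$ for some $\theta$ and some ball $\cB$ of volume $B/A$.
\end{itemize}
\end{corollary}

The exponent $q=2$ was treated by Nicola and Riccardi \cite{NR}. Some restriction on $q$ is necessary.

\begin{proposition}\label{breaking}
Let $d\ge2$, and denote by $\Omega^*$ the centered ball with the same volume as $\Omega$. For every sufficiently large volume there is a set $\Omega$ of that volume with $\|L_\Omega\|_{(2)}>\|L_{\Omega^*}\|_{(2)}$. Moreover, there is $q_0(d)$ such that for every $q\in(q_0(d),\infty)$ some bounded set $\Omega$ satisfies $\|L_\Omega\|_{\fS_q}>\|L_{\Omega^*}\|_{\fS_q}$.
\end{proposition}

For $d\ge2$ we do not determine the smallest exponent at which symmetry breaks, nor the optimal weights for the Ky Fan norms with $K>1$.

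These results are proved in Section \ref{secproof}. Together with Theorem \ref{main1}, the positive ones depend on the following planar estimate, which for $K=1$ is the case $d=1$ of \cite[Theorem 2.2]{NT}.

\begin{theorem}\label{weights}
Let $F\in L^p(\bR^2)\setminus\{0\}$, $1\le p<\infty$, and let $\mu(t)=|\{|F|>t\}|$. For every $K\ge1$,
\begin{equation}\label{distr}
\|L_F\|_{(K)}\le\int_0^\infty G_K(\mu(t))\,dt=\|L_{F^*}\|_{(K)}.
\end{equation}
Equality holds if and only if $F=e^{i\theta}F^*(\cdot-z_0)$ for some $\theta$ and $z_0$. In that case the optimal pairs of orthonormal systems are those in \eqref{optsys}.
\end{theorem}

We deduce it from the case of sets, which is proved in Section \ref{secmax}. The inequality in the next statement is Abreu's \cite{Ab1}.

\begin{theorem}\label{sets}
Let $\Omega\subset\bR^2$ satisfy $0<|\Omega|<\infty$, and let $f_1,\dots,f_K\in L^2(\bR)$ be orthonormal. Then
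\begin{equation}\label{eqsets}
\sum_{j=1}^K\int_\Omega|\cV f_j|^2\le G_K(|\Omega|).
\end{equation}
Equality holds if and only if, for some $z_0$, the set $\Omega$ is a disc of center $z_0$ and $\spn\{f_j\}=V_K(z_0)$.
\end{theorem}

From now on we identify $(x,\omega)$ with $z=x-i\omega\in\bC^d$. The Bargmann transform identifies $L^2(\bR^d)$ with the Fock space $\cF_d$ of entire functions in $L^2(\bC^d,e^{-\pi|z|^2}dz)$, where $dz$ is Lebesgue measure (see \cite{groch,zhu}). Then
\[
\langle L_Ff,h\rangle=\int_{\bC^d}Ff\overline h\,e^{-\pi|z|^2}dz,\qquad\text{that is,}\qquad L_F=\int_{\bC^d}F(z)\Pi_z\,dz
\]
in the weak sense. Here $\Pi_z$ is the projection onto the unit vector $k_z(w)=e^{\pi\bar z\cdot w-\pi|z|^2/2}$. Composing $F$ with a translation or a unitary map of $\bC^d$ replaces $L_F$ by a unitarily equivalent operator.

For the ball $\{\pi|z|^2<\sigma\}$, which has volume $\sigma^d/d!$, polar coordinates show that the homogeneous polynomials of degree $n$ form an eigenspace with eigenvalue $1-g_{n+d}(\sigma)$. By the layer cake formula, every $L_{F^*}\ne0$ has the same eigenspaces, and its eigenvalues decrease strictly with $n$. The sum of those with degree at most $n$, counted with multiplicity, is
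\begin{equation}\label{shell}
\int_{\bC^d}F^*(z)\,g_{n+1}(\pi|z|^2)\,dz.
\end{equation}
For $d=1$, the space $V_K(a)$ is spanned by $z^je^{\pi\bar az}$, $0\le j<K$, and each of its orthonormal bases satisfies
\begin{equation}\label{husimi}
\sum_j|f_j(z)|^2e^{-\pi|z|^2}=g_K(\pi|z-a|^2).
\end{equation}
In particular $V_K(a)$ determines $a$.

\begin{proof}[Proof of Theorem \ref{weights}]
Let $v$ be the decreasing rearrangement of $|F|$ on $(0,\infty)$, so that $F^*(z)=v(\pi|z|^2)$. By Fubini's theorem and \eqref{shell},
\begin{equation}\label{Iv}
\int_0^\infty G_K(\mu(t))\,dt=\int_0^\infty v\,g_K=\|L_{F^*}\|_{(K)}<\infty.
\end{equation}
By the singular value decomposition, $\|L_F\|_{(K)}$ is the maximum of $|\sum_j\langle L_Ff_j,h_j\rangle|$ over orthonormal systems $\mathbf f=(f_1,\dots,f_K)$, $\mathbf h=(h_1,\dots,h_K)$. The Cauchy--Schwarz inequality in $\bC^K$ gives
\begin{equation}\label{CS}
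\Big|\sum_j\langle L_Ff_j,h_j\rangle\Big|\le\int|F|\,\frac{|\mathbf f|^2+|\mathbf h|^2}2\,e^{-\pi|z|^2}dz.
\end{equation}
As in \cite{NT}, write $|F|=\int_0^\infty\chi_{\{|F|>t\}}dt$. Applying \eqref{eqsets} to each level set proves \eqref{distr}.

Suppose that equality holds and that $\mathbf f,\mathbf h$ are optimal. For a.e.\ $t\in(0,\|F\|_{L^\infty})$, both systems give equality in \eqref{eqsets} on $\{|F|>t\}$. Hence both span the same space $V_K(z_0)$, and these level sets are discs centered at $z_0$. Thus $|F|=F^*(\cdot-z_0)$ and $\mathbf h=\mathbf fW$ for a unitary matrix $W$.

Equality in \eqref{CS} forces $\mathbf f(z)W$ to be parallel to $\mathbf f(z)$ a.e.\ on a disc. So for one eigenvalue $c$ of $W$ we have $\mathbf h=c\,\mathbf f$ on a set of positive measure, and then everywhere by analyticity. Equality in \eqref{CS} now reads $|\int Fu|=\int|F|u$, where $u=g_K(\pi|\cdot-z_0|^2)>0$. Therefore $F$ has constant phase. The converse follows from \eqref{husimi} and \eqref{Iv}.
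\end{proof}

\section{A maximum principle for sums of eigenvalues}\label{secmax}

The proof of \eqref{eqsets} in \cite{Ab1,DP} goes through a limit in which the cases of equality are lost. We give a direct proof that retains a remainder term. The idea of differentiating sums of eigenvalues along a flow comes from De Palma, Trevisan and Giovannetti \cite{DTG}. That of concluding in the semiclassical limit goes back to Lieb and Solovej \cite{LS}.

Fix $\Omega\subset\bC$ of area $s\in(0,\infty)$. For $\alpha>0$ let $dm_\alpha=\alpha e^{-\pi\alpha|z|^2}dz$, let $H_\alpha$ be the space of entire functions in $L^2(m_\alpha)$, and define $T_\alpha$ on $H_\alpha$ by
\begin{equation}\label{defT}
\langle T_\alpha f,h\rangle_\alpha=\int_\Omega f\overline h\,dm_\alpha.
\end{equation}
By scaling, $T_\alpha$ is unitarily equivalent to $L_{\sqrt\alpha\,\Omega}$. Let $\lambda_1(\alpha)\ge\lambda_2(\alpha)\ge\cdots$ be its eigenvalues, and let $\gamma_1(\alpha)>\gamma_2(\alpha)>\cdots$ be the corresponding eigenvalues for a disc of area $s$. If $N$ is a Poisson variable of mean $\alpha s$, then
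\begin{equation}\label{prob}
0\le T_\alpha\le I,\qquad\Tr T_\alpha=\bE N,\qquad\gamma_k(\alpha)=\bP(N\ge k).
\end{equation}
For $K\ge0$ put
\[
\Lambda_K=\sum_{k=1}^K\lambda_k,\qquad\Gamma_K=\sum_{k=1}^K\gamma_k,\qquad\delta(\alpha)=\sup_{K\ge0}\big(\Lambda_K(\alpha)-\Gamma_K(\alpha)\big).
\]
We have $\Lambda_K\le\min\{K,\bE N\}$, while
\[
\Gamma_K=\bE\min\{K,N\}\ge\min\{K,\bE N\}-\bE|N-\bE N|.
\]
Hence
\begin{equation}\label{var}
0\le\delta(\alpha)\le(\operatorname{Var}N)^{1/2}.
\end{equation}
Call $K\ge1$ a \emph{contact index} at $\alpha$ if $\Lambda_K(\alpha)-\Gamma_K(\alpha)=\delta(\alpha)$. Since $\Lambda_K-\Gamma_K\to0$ as $K\to\infty$, a contact index exists whenever $\delta(\alpha)>0$.

\begin{lemma}\label{contact}
Let $K$ be a contact index at $\alpha$, and let $c=\gamma_{K+1}(\alpha)$. Then
\[
\lambda_K(\alpha)>c\ge\lambda_{K+1}(\alpha),\qquad\dim\ker(T_\alpha-c)\le1.
\]
\end{lemma}

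\begin{proof}
Comparing the index $K$ with $K-1$, $K+1$ and $K+2$ gives, in turn, $\lambda_K\ge\gamma_K>c$, $\lambda_{K+1}\le c$, and $2\lambda_{K+2}\le\gamma_{K+1}+\gamma_{K+2}<2c$.
\end{proof}

At a contact index, the span $V$ of the first $K$ eigenfunctions is therefore well defined, and $T_\alpha\le c$ on $V^\perp$.

\begin{proposition}\label{flow}
Let $\Omega$ be bounded and let $K$ be a contact index at $\alpha$. There is $E\ge0$ such that
\begin{equation}\label{dini}
\delta\big((1+\eps)\alpha\big)\ge(1+\eps)\delta(\alpha)+\eps E+o(\eps)\qquad\text{as }\eps\to0^+,
\end{equation}
and $E>0$ unless $V'\subset V$ and $zV\subset V+\ker(T_\alpha-c)$. Here $V'=\{f':f\in V\}$.
\end{proposition}

\begin{proof}
Let $f_1,\dots,f_K$ be orthonormal eigenfunctions spanning $V$. Put $X=T_\alpha-c$ and $x_j=\lambda_j-c>0$. Let $P$ and $P^\perp$ be the projections onto $V$ and $V^\perp$. All inner products are taken in $H_\alpha$.

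Since $f_j(z)=\lambda_j^{-1}\int_\Omega f_j(w)e^{\pi\alpha z\bar w}dm_\alpha(w)$ and $\Omega$ is bounded, $f_j$ has exponential type. It therefore lies in the domains of the mutually adjoint operators $Zf=\sqrt{\pi\alpha}\,zf$ and $Z^*f=f'/\sqrt{\pi\alpha}$, and
\begin{equation}\label{ccr}
\|Zf_j\|^2=1+\|Z^*f_j\|^2.
\end{equation}

We use $V$ as a trial space in $H_{(1+\eps)\alpha}$. Up to the common factor $1+\eps$, the Gram matrix of the $f_j$ and the matrix of the form of $T_{(1+\eps)\alpha}-c$ are
\begin{align*}
M_{ij}&=\int f_j\overline{f_i}\,e^{-\eps\pi\alpha|z|^2}dm_\alpha=\delta_{ij}-\eps\langle Zf_j,Zf_i\rangle+o(\eps),\\
Q_{ij}&=\int(\chi_\Omega-c)f_j\overline{f_i}\,e^{-\eps\pi\alpha|z|^2}dm_\alpha=x_j\delta_{ij}-\eps\langle XZf_j,Zf_i\rangle+o(\eps).
\end{align*}
By Ky Fan's maximum principle,
\begin{align*}
\Lambda_K\big((1+\eps)\alpha\big)-Kc&\ge\Tr(M^{-1}Q)\\
&=\sum_jx_j+\eps\sum_j\big(x_j\|Zf_j\|^2-\langle XZf_j,Zf_j\rangle\big)+o(\eps).
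\end{align*}
The operator $X$ commutes with $P$, and
\[
\sum_j\langle XPZf_j,PZf_j\rangle=\sum_{i,j}x_i|\langle Zf_j,f_i\rangle|^2=\sum_ix_i\|PZ^*f_i\|^2.
\]
By \eqref{ccr}, the coefficient of $\eps$ is therefore $\sum_jx_j+E$, where
\[
E=\sum_jx_j\|P^\perp Z^*f_j\|^2+\sum_j\big\langle(c-T_\alpha)P^\perp Zf_j,P^\perp Zf_j\big\rangle.
\]
Each term of $E$ is nonnegative, and $E=0$ implies the two stated inclusions. We have shown that
\[
\Lambda_K\big((1+\eps)\alpha\big)-Kc\ge(1+\eps)\big(\Lambda_K(\alpha)-Kc\big)+\eps E+o(\eps).
\]
For the disc, $\Gamma_K(\alpha)=G_K(\alpha s)$, so
\[
\alpha\Gamma_K'(\alpha)=\alpha s\,g_K(\alpha s)=\sum_{j=1}^Kj\,\bP(N=j)=\Gamma_K(\alpha)-Kc.
\]
Thus $\Gamma_K((1+\eps)\alpha)-Kc=(1+\eps)(\Gamma_K(\alpha)-Kc)+o(\eps)$. Subtraction gives \eqref{dini}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sets}]
Assume first that $\Omega$ is bounded. The function $\delta$ is continuous, since
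\[
|\Lambda_K(\alpha)-\Lambda_K(\alpha')|\le|\sqrt\alpha\,\Omega\,\triangle\,\sqrt{\alpha'}\,\Omega|
\]
for all $K$, and likewise for the disc. The lower right Dini derivative of $\delta(\alpha)/\alpha$ is nonnegative: this follows from \eqref{dini} where $\delta>0$, and is trivial where $\delta=0$. Hence $\delta(\alpha)/\alpha$ is nondecreasing. By \eqref{var} it lies between $0$ and $\sqrt{s/\alpha}$, so it vanishes identically. At $\alpha=1$ this is \eqref{eqsets}, by Ky Fan's principle. Unbounded sets follow by monotone convergence.

Now suppose that equality holds. Then $\Omega$ maximizes $\int_\Omega u$ among sets of area $s$, where $u=\sum_j|f_j|^2e^{-\pi|z|^2}$. Since $u>0$ a.e., there is $\eta>0$ with $|\{u>\eta\}|>s$, and maximality gives $\Omega\subset\{u>\eta\}$. As $u$ vanishes at infinity, $\Omega$ is bounded.

Since $\delta\equiv0$, $K$ is a contact index at $\alpha=1$. The gap $\lambda_K>\lambda_{K+1}$ gives $\spn\{f_j\}=V$, and \eqref{dini} gives $E=0$. Thus $V$ is invariant under differentiation, so it is the solution space of a linear differential equation with constant coefficients:
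\[
V=V_{n_1}(a_1)\oplus\dots\oplus V_{n_r}(a_r)
\]
with distinct $a_i$ and $n_i\ge1$. The space $V+zV=\bigoplus_iV_{n_i+1}(a_i)$ has dimension $K+r$. It is contained in $V+\ker(T_1-c)$, which has dimension at most $K+1$ by Lemma \ref{contact}. Hence $r=1$ and $V=V_K(z_0)$ for some $z_0$.

By \eqref{husimi}, $u$ is strictly radially decreasing about $z_0$. The maximizing set $\Omega$ is therefore a disc centered at $z_0$. The converse also follows from \eqref{husimi}.
\end{proof}

\section{Proof of the main results in arbitrary dimension}\label{secproof}

\begin{proof}[Proof of Theorem \ref{main1}]
Write $g=g_K$. By Theorem \ref{weights} and \eqref{Iv}, it is enough to maximize $\int_0^\infty vg$ subject to $0\le v\le A$ and $\int v^p\le B^p$, and to check that the maximizer is unique and has the stated nonincreasing profile.

If $p=1$, let $s_0=B/A$ and $v_0=A\chi_{(0,s_0)}$. Then
\[
\int(v_0-v)g\ge\int(v_0-v)(g-g(s_0))\ge0.
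\]
The last integrand is nonnegative, and it vanishes a.e.\ only if $v=v_0$.

If $p>1$ and $\eta>0$, then $v_\eta(s)=\min\{A,\eta g(s)^{1/(p-1)}\}$ is the unique maximizer of $y\mapsto yg(s)-y^p/(p\eta^{p-1})$ over $0\le y\le A$. The integral $\int v_\eta^p$ increases continuously and strictly from $0$ to $\infty$ with $\eta$. Choose $\eta$ so that it equals $B^p$. Then
\[
\int vg\le\int v_\eta g+\frac{\int v^p-B^p}{p\eta^{p-1}}\le\int v_\eta g,
\]
with equality only for $v=v_\eta$. The truncation is inactive exactly when
\begin{equation}\label{threshold}
(B/A)^p\le g(0)^{-p'}\int_0^\infty g^{p'},
\end{equation}
and then $\eta=B(\int g^{p'})^{-1/p}$. Since $g(0)=1$, this gives (ii). Otherwise $\eta=Ag(s_0)^{-1/(p-1)}$ for a unique $s_0>0$, and the condition $\int v_\eta^p=B^p$ is \eqref{defs0}. In that case
\[
\int v_\eta g=AG_K(s_0)+Ag(s_0)^{1-p'}\int_{s_0}^\infty g^{p'},
\]
which is the bound in (iii).
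\end{proof}

We turn to Theorem \ref{main2}. Fix $t\in\bR$, now allowing $t=0$, and set
\[
\phi(x)=\phi_t(x)=\int_0^x\frac{y\,dy}{1-ty}\quad(x\ge0,\ tx<1),\qquad J(F)=\Tr\phi(L_F).
\]
Then $\log\det_2(I-tL_F)=-t^2J(F)$, and $J(F)=\frac12\|L_F\|_{\fS_2}^2$ if $t=0$. We must prove that $J(F)\le J(F^*)$ and find the cases of equality.

Let $X,Y$ be bounded positive operators with $t\|X\|<1$ and $t\|Y\|<1$. Put $X_\tau=X+\tau(Y-X)$ and $R_\tau=(I-tX_\tau)^{-1}$. Differentiating the resolvent gives
\begin{equation}\label{monotone}
\phi'(Y)-\phi'(X)=\int_0^1R_\tau(Y-X)R_\tau\,d\tau.
\end{equation}
In particular $\phi'(X)\le\phi'(Y)$ if $X\le Y$. If $X$ and $Y$ are also Hilbert--Schmidt, we call them \emph{admissible}. The formula for the logarithmic derivative of $\det_2$ (see \cite[Chapter 9]{simon}) then gives
\begin{equation}\label{jacobi}
\Tr\phi(Y)-\Tr\phi(X)=\int_0^1\Tr\big[\phi'(X_\tau)(Y-X)\big]\,d\tau.
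\end{equation}
This shows that $\Tr\phi$ is continuous on admissible operators in the Hilbert--Schmidt norm. For any two bounded positive operators, $\Tr[XY]$ means $\Tr(X^{1/2}YX^{1/2})\in[0,\infty]$. This quantity is symmetric, and additive in each factor.

\begin{lemma}\label{karamata}
Let $C_1\ge C_2\ge\cdots$ and $C_1^\#,C_2^\#,\dots$ be admissible operators such that $W_n=\sum_{k\le n}(C_k^\#-C_k)\ge0$ for all $n$. Then
\[
\sum_k\Tr\phi(C_k)\le\sum_k\Tr\phi(C_k^\#).
\]
If the two sums are finite and equal, then $C_k=C_k^\#$ for all $k$.
\end{lemma}

\begin{proof}
The integrand in \eqref{jacobi} has derivative $\|R_\tau^{1/2}(Y-X)R_\tau^{1/2}\|_{\fS_2}^2$. Hence
\[
\Tr\phi(C_k^\#)-\Tr\phi(C_k)\ge\Tr\big[\phi'(C_k)(C_k^\#-C_k)\big],
\]
with strict inequality unless $C_k=C_k^\#$. Summed over $k\le n$, the right-hand sides give
\[
\sum_{k<n}\Tr\big[(\phi'(C_k)-\phi'(C_{k+1}))W_k\big]+\Tr\big[\phi'(C_n)W_n\big]\ge0.\qedhere
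\]
\end{proof}

For scalars this is Karamata's inequality, and the same proof applies to $\phi(x)=x^q$, $q>1$.

Now let $d\ge2$ and write $z=(\zeta,w)\in\bC\times\bC^{d-1}$. Put $F_w=F(\cdot,w)$, and define the Steiner symmetrization $F^\#(\zeta,w)=(F_w)^*(\zeta)$. The next proof aligns the eigenbases of the operators $L_{F_w}$. Related alignment problems for sums of tensor products are studied in \cite{Al,AK}. The ordering by rank used below is that of the greedy argument for submodular functions \cite{lovasz}.

\begin{proposition}\label{steiner}
Let $0\le F\in L^p(\bC^d)$, $1\le p\le2$. Then $\|L_F\|\le\|L_{F^\#}\|$. If $t\|L_{F^\#}\|<1$, then $J(F)\le J(F^\#)$, and equality implies that $F(\zeta,w)=F^\#(\zeta-a,w)$ for some constant $a\in\bC$.
\end{proposition}

\begin{proof}
For a.e.\ $w$, let $\lambda_k(w)$ and $\lambda_k^\#(w)$ be the eigenvalues of $L_{F_w}$ and $L_{(F_w)^*}$, in decreasing order. They are measurable and bounded by $\|F_w\|_{L^p}$, so they belong to $L^p(\bC^{d-1})$. Define the Hilbert--Schmidt operators
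\[
C_k=\int\lambda_k(w)\Pi_w\,dw,\qquad C_k^\#=\int\lambda_k^\#(w)\Pi_w\,dw
\]
on $\cF_{d-1}$. We have $\cF_d=\cF_1\otimes\cF_{d-1}$, and the monomials in $\zeta$ diagonalize all the $L_{(F_w)^*}$ in the same order. Hence $L_{F^\#}=\bigoplus_kC_k^\#$. By Theorem \ref{weights}, $\sum_{k\le n}C_k\le\sum_{k\le n}C_k^\#$ for all $n$.

Using the functional calculus, set
\[
X_k=\int\min\{L_{F_w},\lambda_k(w)\}\otimes\Pi_w\,dw.
\]
Then $X_1=L_F$ and $0\le X_{k+1}\le X_k\le I\otimes C_k$. In particular
\[
\|L_F\|\le\|C_1\|\le\|C_1^\#\|=\|L_{F^\#}\|.
\]
This proves the first claim. If $t\|L_{F^\#}\|<1$, it also shows that all the operators $X_k,C_k,C_k^\#$ are admissible.

Where $\lambda_k(w)>\lambda_{k+1}(w)$, let $P_k(w)$ be the projection onto the first $k$ eigenfunctions of $L_{F_w}$. Then
\[
X_k-X_{k+1}=\int\big(\lambda_k(w)-\lambda_{k+1}(w)\big)P_k(w)\otimes\Pi_w\,dw.
\]
Since $\Tr P_k(w)=k$, Tonelli's theorem gives
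\[
\Tr\big[(I\otimes C)(X_k-X_{k+1})\big]=k\Tr\big[C(C_k-C_{k+1})\big]
\]
for every bounded $C\ge0$. For $0\le\tau\le1$ let $X(\tau)=\tau X_k+(1-\tau)X_{k+1}$ and $C(\tau)=\tau C_k+(1-\tau)C_{k+1}$. As $X(\tau)\le I\otimes C(\tau)$, we have $\phi'(X(\tau))\le I\otimes\phi'(C(\tau))$ by \eqref{monotone}. Therefore
\begin{equation}\label{increment}
\Tr\big[\phi'(X(\tau))(X_k-X_{k+1})\big]\le k\Tr\big[\phi'(C(\tau))(C_k-C_{k+1})\big].
\end{equation}
Integrate in $\tau$, use \eqref{jacobi}, and sum over $k\le n$:
\[
\Tr\phi(X_1)-\Tr\phi(X_{n+1})\le\sum_{k\le n}k\big(\Tr\phi(C_k)-\Tr\phi(C_{k+1})\big)\le\sum_{k\le n}\Tr\phi(C_k).
\]
We have $\|X_n\|\le\|\lambda_n\|_{L^p}\to0$, and the eigenvalues of $X_n$ are dominated by those of $X_1$. So $\Tr\phi(X_n)\to0$. Together with Lemma \ref{karamata}, this gives
\begin{equation}\label{chain}
J(F)\le\sum_k\Tr\phi(C_k)\le\sum_k\Tr\phi(C_k^\#)=J(F^\#).
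\end{equation}

Suppose that equality holds in \eqref{chain}. By Lemma \ref{karamata}, $C_1=C_1^\#$. Since $\lambda_1\le\lambda_1^\#$, it follows that $\lambda_1=\lambda_1^\#$ a.e. By Theorem \ref{weights}, for a.e.\ $w$ in $S=\{w:F_w\ne0\}$ we have $F_w=(F_w)^*(\cdot-a(w))$ for some $a(w)$. For such $w$ the eigenvalue $\lambda_1(w)$ is simple, with eigenfunction $k_{a(w)}$.

It remains to show that $a(w)$ is constant. Both sides of \eqref{increment} are finite and continuous in $\tau$, so they must agree for $k=1$, $\tau=1$. That is,
\[
\Tr\big[\big(\phi'(I\otimes C_1)-\phi'(X_1)\big)(X_1-X_2)\big]=0.
\]
Apply \eqref{monotone} with $X=X_1$ and $Y=I\otimes C_1$. The integrand there is positive and norm continuous, so its quadratic form vanishes on the range of $(X_1-X_2)^{1/2}$ for every $\tau$. At $\tau=1$, with $R=(I-tC_1)^{-1}$, we obtain
\begin{align*}
0&=\Tr\big[(I\otimes R)(I\otimes C_1-X_1)(I\otimes R)(X_1-X_2)\big]\\
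&=\iint\big(\lambda_1(w')-\lambda_2(w')\big)\Tr\big[(\lambda_1(w)-L_{F_w})P_1(w')\big]\,|\langle Rk_w,k_{w'}\rangle|^2\,dw\,dw'.
\end{align*}
All factors are nonnegative. The last one is real-analytic and positive on the diagonal, so it is positive a.e. Thus, for a.e.\ $(w,w')\in S\times S$, the vector $k_{a(w')}$ is a first eigenfunction of $L_{F_w}$. This means that $a(w')=a(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We may assume $F\ne0$. For $d=1$, Theorem \ref{weights} and the scalar case of Lemma \ref{karamata} give $J(F)\le J(F^*)$. Equality implies $\|L_F\|=\|L_{F^*}\|$, so that $F$ is a translate of $F^*$.

Let $d\ge2$. By unitary invariance, Proposition \ref{steiner} applies to the symmetrization $F^{\#e}$ along the complex lines parallel to any unit vector $e\in\bC^d$. Observe that
\begin{equation}\label{allsym}
H=H^{\#e}\ \text{ for all }e\quad\Longrightarrow\quad H=H^*.
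\end{equation}
Indeed, such an $H$ is invariant under all unitary maps that fix a complex hyperplane pointwise. These generate $U(d)$, so $H$ is radial. The monotonicity of its slices then shows that its profile is nonincreasing.

Suppose first that $F$ is $\ell$-Lipschitz and supported in a closed centered ball. Let $\mathcal K$ be the set of nonnegative $\ell$-Lipschitz functions $H$, supported in that ball, with $H^*=F^*$. This set is compact in the uniform norm. It is invariant under each $H\mapsto H^{\#e}$, because Steiner symmetrization does not increase the Lipschitz constant \cite[Chapter 6]{baern}.

Let $\Phi$ be a continuous functional on $\mathcal K$ that does not decrease under these symmetrizations. Choose $H$ minimizing $\int|z|^2H$ over $\{H\in\mathcal K:\Phi(H)\ge\Phi(F)\}$. Passing to $H^{\#e}$ strictly decreases this moment unless $H^{\#e}=H$ (apply the bathtub principle to the level sets of each slice). By \eqref{allsym}, $H=F^*$, and so $\Phi(F)\le\Phi(F^*)$.

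We use this first with $\Phi(H)=\|L_H\|$. It follows that $\|L_H\|\le\|L_{F^*}\|$ on $\mathcal K$, so we may next take $\Phi=J$. Both inequalities extend to all $0\le F\in L^p$ by density, since $F\mapsto F^*$ is a contraction in $L^p$ \cite[Theorem 3.5]{LL} and $\|L_F\|_{\fS_2}\le\|F\|_{L^p}$.

Finally, suppose that $J(F)=J(F^*)$. The function $\widetilde F=F*e^{-\pi|\cdot|^2}$ is continuous and vanishes at infinity. Translate $F$ so that $\widetilde F$ has a maximum at $0$. For each $e$ we have $J(F)\le J(F^{\#e})\le J(F^*)$, so Proposition \ref{steiner} gives $F=F^{\#e}(\cdot-a_ee)$ for some $a_e\in\bC$. The function $\zeta\mapsto\widetilde F(\zeta e)$ is then the convolution of a planar Gaussian with a nonzero $L^p$ function that is radially nonincreasing about $a_e$. Its only maximum point is $a_e$, by the layer cake formula and the bathtub principle. Hence $a_e=0$ for all $e$, and $F=F^*$ by \eqref{allsym}. The converse follows from translation invariance.
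\end{proof}

\begin{proof}[Proof of Corollary \ref{schatten}]
By scaling, there are constants $c_q>0$ such that
\begin{align*}
x^q&=c_q\int_0^\infty\log(1+tx)\,t^{-1-q}\,dt&&(0<q<1),\\
x^q&=c_q\int_0^\infty\phi_{-t}(x)\,t^{1-q}\,dt&&(1<q<2).
\end{align*}
Also $x^2=2\phi_0(x)$, and the preceding proof included $t=0$. This proves (a), and (b) for $F\ge0$.

For complex $F$, inequality \eqref{CS}, which is valid in every dimension, gives $\|L_F\|_{(K)}\le\|L_{|F|}\|_{(K)}$ for all $K$. By Karamata's inequality, $\|L_F\|_{\fS_q}\le\|L_{|F|}\|_{\fS_q}$, with equality only if all singular values agree. So the inequality in (b) holds, and equality implies $\|L_F\|=\|L_{|F|}\|=\|L_{F^*}\|$. By \cite[Corollary 2.4]{NT}, the identity $\|L_F\|=\|L_{F^*}\|$ holds only for $F=e^{i\theta}F^*(\cdot-z_0)$.

For (c), let $\cB$ be the centered ball of volume $B/A$. By the bathtub principle, \eqref{shell} increases when $F^*$ is replaced by $A\chi_\cB$, and strictly so unless the two weights coincide. The two operators have the same eigenspaces, so linear interpolation in $K$ gives $\|L_{F^*}\|_{(K)}\le A\|L_\cB\|_{(K)}$ for all $K$. Karamata's inequality and (b) complete the proof.
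\end{proof}

\begin{proof}[Proof of Proposition \ref{breaking}]
Let $\bE$ denote the average over the unit sphere of $\bC^d$. The function $\xi=d|z_1|^2/|z|^2$ has mean $1$, and it is not constant because $d\ge2$. Put $h=\eta(\xi-1)-\eta^2$. For a fixed small $\eta>0$,
\[
\bE h<0,\qquad\rho:=\bE[\xi e^{-h}]=1-\eta\,\bE(\xi-1)^2+O(\eta^2)<1.
\]
For large $\sigma$, the set $\Omega'=\{\pi|z|^2<\sigma+h\}$ has volume $\bE(\sigma+h)^d/d!<\sigma^d/d!$. Enlarge it to a bounded set $\Omega$ of volume $\sigma^d/d!$. No eigenvalue decreases when we do so.

The set $\Omega'$ is invariant under rotations of each coordinate, so $1$ and $z_1$ are eigenfunctions of $L_{\Omega'}$. Put $\eps=g_{d+1}(\sigma)$. Since $g_n(\sigma)\sim e^{-\sigma}\sigma^{n-1}/(n-1)!$ as $\sigma\to\infty$, their eigenvalues are
\[
1-\bE\,g_d(\sigma+h)=1-o(\eps),\qquad1-\bE[\xi\,g_{d+1}(\sigma+h)]=1-\rho\eps+o(\eps).
\]
On the other hand $\|L_{\Omega^*}\|_{(2)}\le2-\eps$. This proves the first claim.

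Now fix $\tau>0$ with $e^{-\rho\tau}>de^{-\tau}$. For large $q$, choose $\sigma$ so that $\eps=\tau/q$. As $q\to\infty$ we have $\sigma\to\infty$ and
\[
\Tr L_\Omega^q\ge1+e^{-\rho\tau}+o(1).
\]
For the ball, we bound the contribution of the degrees $n\ge2$ by means of the trace:
\[
\Tr L_{\Omega^*}^q\le1+d(1-\eps)^q+\big(1-g_{d+2}(\sigma)\big)^{q-1}\frac{\sigma^d}{d!}=1+de^{-\tau}+o(1),
\]
because $(q-1)g_{d+2}(\sigma)\sim\tau\sigma/(d+1)$. The second claim follows.
\end{proof}

\section{Wavelet localization operators}\label{secwav}

Let $H^2(\bR)$ be the space of $L^2$ functions whose Fourier transform is supported in $[0,\infty)$. For $\beta>0$, the Cauchy wavelet $\psi_\beta$ has Fourier transform proportional to $\omega^\beta e^{-\omega}\chi_{(0,\infty)}(\omega)$, where $\omega$ is the angular frequency. We normalize it so that
\[
\cW f(x+iy)=y^{-1/2}\int_\bR f(t)\,\overline{\psi_\beta\big((t-x)/y\big)}\,dt
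\]
is an isometry from $H^2(\bR)$ into $L^2(\bC_+,\nu)$, where $d\nu=y^{-2}dx\,dy$. The wavelet localization operator \cite{DaP} is $L_{F,\beta}=\cW^*F\cW$. It is compact for $F\in L^p(\nu)$, $1\le p<\infty$ \cite{wong}.

Fix $K\ge1$, write $(a)_j=a(a+1)\cdots(a+j-1)$, and replace \eqref{defg} by
\[
g(s)=\frac\beta{2\pi}\Big(\frac{4\pi}{s+4\pi}\Big)^{2\beta+1}\sum_{j=0}^{K-1}\frac{(2\beta+1)_j}{j!}\Big(\frac s{s+4\pi}\Big)^j,
\]
with $G(s)=\int_0^sg$ and $\kappa=\int_0^\infty g^{p'}$. The function $g$ is integrable. It is strictly decreasing, in view of the identity
\begin{equation}\label{beta}
\frac d{dx}\Big[(1-x)^a\sum_{j=0}^{k-1}\frac{(a)_j}{j!}x^j\Big]=-\frac{(a)_k}{(k-1)!}x^{k-1}(1-x)^{a-1}.
\end{equation}
The role of $\pi|z-z_0|^2$ is played by
\[
\sigma(z,z_0)=\frac{\pi|z-z_0|^2}{\operatorname{Im}z\,\operatorname{Im}z_0},
\]
the $\nu$-measure of the hyperbolic disc centered at $z_0$ whose boundary passes through $z$.

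\begin{theorem}\label{main3}
Let $\beta>0$ and $K\ge1$, and let $F$ satisfy \eqref{constraints} on $(\bC_+,\nu)$. Below, $\theta\in\bR$ and $z_0\in\bC_+$ are arbitrary.
\begin{itemize}
\item[(i)] For $p=1$ we have $\|L_{F,\beta}\|_{(K)}\le A\,G(B/A)$. The extremals are exactly the weights $Ae^{i\theta}\chi_\cB$, where $\cB$ is a hyperbolic disc of measure $B/A$.
\item[(ii)] For $p>1$ and $(B/A)^p\le(2\pi/\beta)^{p'}\kappa$ we have $\|L_{F,\beta}\|_{(K)}\le\kappa^{1/p'}B$. The extremals are exactly the weights
\[
F(z)=e^{i\theta}B\kappa^{-1/p}g(\sigma(z,z_0))^{1/(p-1)}.
\]
\item[(iii)] For $p>1$ and $(B/A)^p>(2\pi/\beta)^{p'}\kappa$, let $s_0$ solve \eqref{defs0} with $g$ in place of $g_K$. Then
\[
\|L_{F,\beta}\|_{(K)}\le A\Big(G(s_0)+g(s_0)\big((B/A)^p-s_0\big)\Big).
\]
The extremals are exactly the weights
\[
F(z)=Ae^{i\theta}\min\{1,g(\sigma(z,z_0))/g(s_0)\}^{1/(p-1)}.
\]
\end{itemize}
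\end{theorem}

The case $K=1$ is the subject of \cite[Theorem 5.2]{NT}. As before, there is an estimate in terms of the distribution function.

\begin{theorem}\label{weightsH}
Let $F\in L^p(\bC_+,\nu)$, $1\le p<\infty$. Then
\[
\|L_{F,\beta}\|_{(K)}\le\int_0^\infty G\big(\nu(\{|F|>t\})\big)\,dt.
\]
Equality holds if and only if $F=e^{i\theta}v(\sigma(\cdot,z_0))$ for some $\theta$, some $z_0$ and some nonincreasing $v\ge0$.
\end{theorem}

By Ky Fan's dominance theorem, hyperbolic symmetrization of the weight therefore does not decrease any unitarily invariant norm of $L_{F,\beta}$.

We work in the unit disc $\bD$, where $d\nu=4(1-|z|^2)^{-2}dz$. For $\alpha>0$ we now set
\[
dm_\alpha=\frac\alpha\pi(1-|z|^2)^{\alpha-1}dz,
\]
and let $H_\alpha$ be the Bergman space of holomorphic functions in $L^2(\bD,m_\alpha)$. Then
\begin{equation}\label{step}
\|z^n\|_\alpha^2=\frac{n!}{(\alpha+1)_n},\qquad dm_{\alpha+1}=\frac{\alpha+1}\alpha(1-|z|^2)\,dm_\alpha.
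\end{equation}
There is a unitary map $f\mapsto\tilde f$ from $H^2(\bR)$ onto $H_{2\beta}$ such that the Cayley transform carries $\cW f\,\overline{\cW h}\,d\nu$ to $\tilde f\,\overline{\tilde h}\,dm_{2\beta}$ (see \cite{DaP,RT}).

The functional $f\mapsto f^{(j)}(a)$ is represented in $H_\alpha$ by
\[
k^\alpha_{a,j}(z)=\partial_{\bar a}^{\,j}(1-\bar az)^{-\alpha-1}.
\]
These functions are linearly independent, by Hermite interpolation. Put $V_K(a)=\spn\{k^\alpha_{a,j}:0\le j<K\}$. For $\alpha=2\beta$, every orthonormal basis of $V_K(a)$ satisfies
\begin{equation}\label{husimiH}
\sum_j|f_j|^2\,dm_\alpha=g(\sigma(\cdot,a))\,d\nu,
\end{equation}
with $\sigma$ transported to $\bD$. For $a=0$ this follows from \eqref{step}, and for general $a$ from M\"obius invariance.

\begin{theorem}\label{setsH}
Let $\alpha=2\beta$, let $\Omega\subset\bD$ satisfy $0<\nu(\Omega)<\infty$, and let $f_1,\dots,f_K\in H_\alpha$ be orthonormal. Then
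\[
\sum_j\int_\Omega|f_j|^2\,dm_\alpha\le G(\nu(\Omega)).
\]
Equality holds if and only if, for some $a$, the set $\Omega$ is a hyperbolic disc of center $a$ and $\spn\{f_j\}=V_K(a)$.
\end{theorem}

For $K=1$ this is the theorem of Ramos and Tilli \cite{RT}. We shall replace the derivative in $\alpha$ of Section \ref{secmax} by a finite step from $\alpha$ to $\alpha+1$. The next lemma supplies the trial functions for this step. For $K=1$ its fixed point argument is the center of mass normalization of Hersch \cite{hersch}. For $K>1$ the M\"obius map is replaced by the characteristic function of a matrix contraction \cite{NF}.

\begin{lemma}\label{hersch}
Let $f_1,\dots,f_K$ be an orthonormal basis of a subspace $V\subset H_\alpha$. There exist $u_1,\dots,u_K\in H_\alpha$ and $h_1,\dots,h_K\in H_\alpha\ominus V$ with the following properties.
\begin{itemize}
\item[(a)] On $\bD$ we have $(1-|z|^2)\sum_j|u_j|^2=\sum_j|f_j|^2-\sum_j|h_j|^2$.
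\item[(b)] The operator $R=\sum_j\langle\,\cdot\,,u_j\rangle_{\alpha+1}u_j$ on $H_{\alpha+1}$ satisfies $0\le R\le I$.
\item[(c)] If $R$ is a projection of rank $K$ and $\dim\spn\{h_j\}\le1$, then $V=V_K(a)$ for some $a\in\bD$.
\end{itemize}
\end{lemma}

\begin{proof}
For a $K\times K$ matrix $M$ with $\|M\|\le1$, put $\Delta=(I-M^*M)^{1/2}$ and $\Delta_*=(I-MM^*)^{1/2}$. Starting from the row vector $\mathbf f=(f_1,\dots,f_K)$, define on $\bD$
\begin{equation}\label{defuh}
\mathbf u=\mathbf f\,\Delta(I-zM)^{-1},\qquad\mathbf h=-\mathbf fM^*+z\mathbf u\,\Delta_*.
\end{equation}
Then
\begin{equation}\label{julia}
(\mathbf u,\mathbf h)=(\mathbf f,z\mathbf u)\begin{pmatrix}\Delta&-M^*\\M&\Delta_*\end{pmatrix}.
\end{equation}
The block matrix is unitary, because $M\Delta=\Delta_*M$. Taking Euclidean norms gives (a) for every $M$.

In particular $|\mathbf h|\le|\mathbf f|$. By dominated convergence, the matrix $\Xi(M)$ with entries $\Xi_{ij}=\langle h_j,f_i\rangle_\alpha$ is continuous on the closed ball $\|M\|\le1$. Let $\Psi(M)=M+\Xi(M)^*$. By Brouwer's theorem there is $M$ in this ball with
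\[
M=\frac{\Psi(M)}{\max\{1,\|\Psi(M)\|\}}.
\]
Suppose that $\|M\|=1$, and choose a unit column vector $v$ with $MM^*v=v$. Then $\Delta_*v=0$, so $\mathbf hv=-\mathbf fM^*v$ and $\Xi(M)v=-M^*v$. Thus $v^*\Psi(M)=0$. This gives $v^*M=0$, which contradicts $MM^*v=v$.

Hence $\|M\|<1$, so $M=\Psi(M)$ and $\Xi(M)=0$. We fix this $M$. The matrix $(I-zM)^{-1}$ is bounded on $\bD$, so $u_j\in H_\alpha$. The identity $\Xi(M)=0$ says that $h_j\perp V$.

To prove (b), let $Z$ be multiplication by $z$ on $H_\alpha$, and let $\iota:H_\alpha\to H_{\alpha+1}$ be the inclusion. Given $\psi\in H_{\alpha+1}$, consider the linear functionals
\[
\ell_n(f)=\langle z^nf,\psi\rangle_{\alpha+1}=\langle f,Z^{*n}\iota^*\psi\rangle_\alpha,\qquad n\ge0.
\]
Applying $\ell_n$ to each entry of \eqref{julia} and using unitarity, we find
\[
|\ell_n\mathbf u|^2-|\ell_{n+1}\mathbf u|^2=|\ell_n\mathbf f|^2-|\ell_n\mathbf h|^2\le|\ell_n\mathbf f|^2.
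\]
Also $\ell_n\mathbf u\to0$, by dominated convergence. If $P$ is the projection of $H_\alpha$ onto $V$, summation in $n$ gives
\begin{equation}\label{bessel}
\langle R\psi,\psi\rangle_{\alpha+1}=|\ell_0\mathbf u|^2\le\sum_{n\ge0}\|PZ^{*n}\iota^*\psi\|_\alpha^2\le\sum_{n\ge0}\|Z^{*n}\iota^*\psi\|_\alpha^2.
\end{equation}
By Parseval's identity and $\sum_{k\le m}(\alpha+1)_k/k!=(\alpha+2)_m/m!$, the last sum equals
\[
\sum_{n,k\ge0}\frac{(\alpha+1)_k}{k!}|\langle z^{n+k},\psi\rangle_{\alpha+1}|^2=\sum_{m\ge0}\frac{(\alpha+2)_m}{m!}|\langle z^m,\psi\rangle_{\alpha+1}|^2=\|\psi\|_{\alpha+1}^2.
\]
This proves (b).

Under the assumptions of (c), the space $U=\spn\{u_j\}$ has dimension $K$, and equality holds throughout \eqref{bessel} for $\psi\in U$. Thus $Z^{*n}\iota^*U\subset V$ for all $n\ge0$. The map $\iota^*$ is injective, since $\iota$ has dense range. Hence $\iota^*U=V$ and $Z^*V\subset V$.

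If $Z^*f=\bar af$, then $\langle z^n,f\rangle_\alpha=a^n\langle1,f\rangle_\alpha$ for all $n$. So the eigenspaces of $Z^*$ are one-dimensional, and $|a|<1$ because $\|z^n\|_\alpha\to0$. Consequently $\ker(Z^*-\bar a)^n$ has dimension at most $n$. It contains $V_n(a)$, so it equals $V_n(a)$. Decomposing $V$ into generalized eigenspaces, we get
\[
V=V_{n_1}(a_1)\oplus\dots\oplus V_{n_r}(a_r)
\]
with distinct $a_i$ and $n_i\ge1$. Since $\iota^*k^{\alpha+1}_{a,j}=k^\alpha_{a,j}$, the space $U$ is spanned by the functions $k^{\alpha+1}_{a_i,j}$, $j<n_i$. The identity
\[
(\alpha+1)\,z\,k^{\alpha+1}_{a,j}=k^\alpha_{a,j+1}
\]
now shows that $\dim(V+zU)=K+r$. On the other hand $\Delta_*$ is invertible, so \eqref{defuh} gives $zU\subset V+\spn\{h_j\}$. Hence $r=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{setsH}]
Let $s=\nu(\Omega)$ and $x=s/(s+4\pi)$, so that the disc $\{|z|^2<x\}$ has measure $s$. For all $\alpha>0$ define $T_\alpha$ by \eqref{defT}, and define $\lambda_k,\gamma_k,\Lambda_K,\Gamma_K,\delta$ as in Section \ref{secmax}, using this disc for comparison.

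By \eqref{beta}, the eigenvalue of the disc on $z^{k-1}$ is $\gamma_k(\alpha)=\bP(N\ge k)$, where $N$ has the negative binomial law
\[
\bP(N=j)=(1-x)^\alpha\frac{(\alpha)_j}{j!}x^j.
\]
Its mean is $\alpha x/(1-x)=\alpha s/(4\pi)=\Tr T_\alpha$, and its variance is $\alpha x/(1-x)^2$. Thus \eqref{prob} holds. So do \eqref{var} and Lemma \ref{contact}, whose proofs used nothing else. In particular $\delta(\alpha)/\alpha\to0$ as $\alpha\to\infty$.

Integrating $|z|^{2k-2}$ over the disc and using \eqref{step}, we find
\begin{equation}\label{rec}
\gamma_k(\alpha+1)=\gamma_k(\alpha)+\frac k\alpha\big(\gamma_k(\alpha)-\gamma_{k+1}(\alpha)\big).
\end{equation}
Let $K$ be a contact index at $\alpha$, and let $c=\gamma_{K+1}(\alpha)$. By \eqref{rec}, the numbers $y_k=\gamma_k(\alpha+1)-c$, $1\le k\le K$, are positive and satisfy
\begin{equation}\label{sumy}
\sum_{k=1}^Ky_k=\frac{\alpha+1}\alpha\big(\Gamma_K(\alpha)-Kc\big).
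\end{equation}
Apply Lemma \ref{hersch} to the span $V$ of the first $K$ eigenfunctions of $T_\alpha$. By (a) and \eqref{step},
\begin{equation}\label{lower}
\begin{aligned}
\Tr\big[R(T_{\alpha+1}-c)\big]&=\int_\bD(\chi_\Omega-c)\sum_j|u_j|^2\,dm_{\alpha+1}\\
&=\frac{\alpha+1}\alpha\big(\Lambda_K(\alpha)-Kc+E\big),
\end{aligned}
\end{equation}
where $E=\sum_j\langle(c-T_\alpha)h_j,h_j\rangle_\alpha$. We have $E\ge0$ by Lemma \ref{contact}, since $h_j\perp V$.

By (b), the first $K$ eigenvalues of $R$ satisfy $1\ge r_1\ge\dots\ge r_K\ge0$, and the others vanish. Set $r_0=1$ and $r_{K+1}=0$. Then $R=\sum_{n=0}^K(r_n-r_{n+1})Q_n$, where $Q_n$ is a projection of rank $n$. Ky Fan's principle gives
\[
\Tr\big[Q_n(T_{\alpha+1}-c)\big]\le\Lambda_n(\alpha+1)-nc\le\delta(\alpha+1)+\sum_{k\le n}y_k.
\]
Therefore $\Tr[R(T_{\alpha+1}-c)]\le\delta(\alpha+1)+\sum_kr_ky_k$. Combining this with \eqref{sumy} and \eqref{lower}, we arrive at
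\begin{equation}\label{key}
\frac{\alpha+1}\alpha\big(\delta(\alpha)+E\big)+\sum_{k=1}^K(1-r_k)y_k\le\delta(\alpha+1).
\end{equation}
It follows that $\delta(\alpha)/\alpha\le\delta(\alpha+1)/(\alpha+1)$ whenever $\delta(\alpha)>0$, and this is trivial when $\delta(\alpha)=0$. Iterating, and using $\delta(\alpha+n)/(\alpha+n)\to0$, we obtain $\delta\equiv0$. By \eqref{husimiH}, $\Gamma_K(2\beta)=G(s)$ for the $K$ in the statement. This proves the inequality.

In the case of equality, $K$ is a contact index at $\alpha=2\beta$, and $\spn\{f_j\}=V$ because $\lambda_K>\lambda_{K+1}$. Now \eqref{key} gives $E=0$ and $r_1=\dots=r_K=1$. Thus $R$ is a projection of rank $K$, and all the $h_j$ lie in $\ker(T_\alpha-c)$, which has dimension at most one. Lemma \ref{hersch}(c) yields $V=V_K(a)$. Since $g$ is strictly decreasing, \eqref{husimiH} and the bathtub principle show that $\Omega$ is a hyperbolic disc centered at $a$. The converse is immediate from \eqref{husimiH}.
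\end{proof}

\begin{proof}[Proof of Theorems \ref{weightsH} and \ref{main3}]
The proof of Theorem \ref{weights} used only the compactness of the operator, the analyticity of the functions, Theorem \ref{sets} and \eqref{husimi}. Replacing the last two by Theorem \ref{setsH} and \eqref{husimiH}, and $e^{-\pi|z|^2}dz$ by $dm_{2\beta}$, we obtain Theorem \ref{weightsH}. Its right-hand side equals $\int_0^\infty vg$, where $v$ is the decreasing rearrangement of $|F|$ with respect to $\nu$.

The maximization of $\int vg$ at the beginning of Section \ref{secproof} applies to any positive, continuous, integrable and strictly decreasing function $g$ on $[0,\infty)$. Since now $g(0)=\beta/(2\pi)$, the threshold \eqref{threshold} is the one stated in Theorem \ref{main3}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab1} L.~D. Abreu, \emph{The isoperimetric inequality for the Ky Fan norm}, arXiv:2607.28376.

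\bibitem{Ab2} L.~D. Abreu, \emph{Isospectral majorization and isoperimetric inequalities for coherent states on the Bloch sphere}, arXiv:2608.12248.

\bibitem{Al} M.~A. Alhejji, \emph{Refining Ky Fan's majorization relation with linear programming}, arXiv:2410.18254.

\bibitem{AK} M.~A. Alhejji and E.~Knill, \emph{Towards a resolution of the spin alignment problem}, arXiv:2307.06894.

\bibitem{baern} A.~Baernstein II, \emph{Symmetrization in Analysis}, Cambridge University Press, 2019.

\bibitem{daub} I.~Daubechies, \emph{Time-frequency localization operators: a geometric phase space approach}, IEEE Trans. Inform. Theory 34 (1988), 605--612.

\bibitem{DaP} I.~Daubechies and T.~Paul, \emph{Time-frequency localisation operators---a geometric phase space approach: II. The use of dilations}, Inverse Problems 4 (1988), 661--680.

\bibitem{DP} G.~De Palma, \emph{The Wehrl entropy has Gaussian optimizers}, Lett. Math. Phys. 108 (2018), 97--116.

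\bibitem{DTG} G.~De Palma, D.~Trevisan and V.~Giovannetti, \emph{Passive states optimize the output of bosonic Gaussian quantum channels}, IEEE Trans. Inform. Theory 62 (2016), 2895--2906.

\bibitem{groch} K.~Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, 2001.

\bibitem{hersch} J.~Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A 270 (1970), 1645--1648.

\bibitem{LL} E.~H. Lieb and M.~Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{LS} E.~H. Lieb and J.~P. Solovej, \emph{Proof of an entropy conjecture for Bloch coherent spin states and its generalizations}, Acta Math. 212 (2014), 379--398.

\bibitem{lovasz} L.~Lov\'asz, \emph{Submodular functions and convexity}, in: Mathematical Programming: The State of the Art, Springer, 1983, 235--257.

\bibitem{NR} F.~Nicola and F.~Riccardi, \emph{The quantitative isoperimetric inequality for the Hilbert--Schmidt norm of localization operators}, arXiv:2401.04659.

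\bibitem{NRT1} F.~Nicola, F.~Riccardi and P.~Tilli, \emph{The isoperimetric inequality for partial sums of Toeplitz eigenvalues in the Fock space}, SIAM J. Math. Anal. 58 (2026), 3898--3920.

\bibitem{NRT2} F.~Nicola, F.~Riccardi and P.~Tilli, \emph{On the existence of extremizers for the sum of eigenvalues of Toeplitz operators}, arXiv:2607.20965.

\bibitem{NTfk} F.~Nicola and P.~Tilli, \emph{The Faber--Krahn inequality for the short-time Fourier transform}, Invent. Math. 230 (2022), 1--30.

\bibitem{NT} F.~Nicola and P.~Tilli, \emph{The norm of time-frequency and wavelet localization operators}, Trans. Amer. Math. Soc. 376 (2023); arXiv:2207.08624. Statement numbers refer to the arXiv version.

\bibitem{RT} J.~P.~G. Ramos and P.~Tilli, \emph{A Faber--Krahn inequality for wavelet transforms}, Bull. Lond. Math. Soc. 55 (2023), 2018--2034.

\bibitem{Ric1} F.~Riccardi, \emph{A new optimal estimate for the norm of time-frequency localization operators}, J. Funct. Anal. 287 (2024), 110523.

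\bibitem{Ric2} F.~Riccardi, \emph{An optimal estimate for the norm of wavelet localization operators}, arXiv:2502.10228.

\bibitem{simon} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., American Mathematical Society, 2005.

\bibitem{NF} B.~Sz.-Nagy and C.~Foias, \emph{Harmonic Analysis of Operators on Hilbert Space}, North-Holland, 1970.

\bibitem{wong} M.~W. Wong, \emph{Wavelet Transforms and Localization Operators}, Birkh\"auser, 2002.

\bibitem{Zh} Y.~Zhang, \emph{A perturbative two-eigenvalue Faber--Krahn problem for the Gaussian short-time Fourier transform}, arXiv:2611.33401.

\bibitem{zhu} K.~Zhu, \emph{Analysis on Fock Spaces}, Springer, 2012.

\end{thebibliography}

\end{document}
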